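\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def \Z {\mathbb{Z}}
\def \Q {\mathbb{Q}}
\def \C {{\cal C}}
\def \G {{\cal G}}

\begin{document}

\title{\bf The Growth Rate of the Graver Complexity\\ of Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We improve the base of the exponential in both the lower and the upper bound on the
Graver complexity $g(m)$ of $K_{3,m}$. These bases stood at $2$ and $6$. We show that
$\lim g(m)^{1/m}$ exists and lies between $2.6358$ and $2.7819$. In particular the formula
$g(m)=3^{m-1}$, valid for $m=2,3,4$, fails for all large $m$. We also show that the Graver
complexity of $K_{t,m}$ is $t^{(1/2+o(1))tm}$ as $t\to\infty$, uniformly in $m\geq t$.
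\vskip.2cm
\noindent
{\em keywords:} Graver basis, Graver complexity, $n$-fold integer programming,
contingency table, Mahler measure, spanning tree.
\end{abstract}

\section{Introduction}

In this article we confine the exponential growth rate of the Graver complexity of $K_{3,m}$
to the interval from $2.6358$ to $2.7819$. We first recall the definitions and the earlier bounds.

For $x,y\in\Z^n$ write $x\sqsubseteq y$ if $x_iy_i\geq 0$ and $|x_i|\leq|y_i|$ for all $i$.
The {\em Graver basis} $\G(A)$ of an integer matrix $A$ consists of the $\sqsubseteq$-minimal
nonzero integer vectors in its kernel. The {\em $n$-fold product} $A^{(n)}$ is the matrix
of the linear system
$$x^1+\cdots+x^n=0\,,\qquad Ax^1=\cdots=Ax^n=0\ .$$
The {\em Graver complexity} $g(A)$ is the largest number of nonzero blocks $x^i$ in an element
of $\G(A^{(n)})$, over all $n$. It is finite \cite{SS}, and it is the exponent in the running
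time of the first polynomial algorithm for $n$-fold integer programming \cite{DHOW}.

The Graver complexity of a graph is that of its vertex-edge incidence matrix, and we put
$g(m):=g(K_{3,m})$. This case is of special interest because every bounded integer program
can be rewritten as an $n$-fold program over some $K_{3,m}$ \cite{DO}.
Berstein and Onn \cite{BO} gave the following bounds.

\begin{proposition}\label{Old}
We have $g(m)\geq 17\cdot 2^{m-3}-7$ for $m\geq 4$, and $g(m)=O(m^4 6^m)$.
\end{proposition}

Finhold and Hemmecke \cite{FH} raised the lower bound to $24\cdot 2^{m-3}-21$, and showed that
for large $m$ the constant $24$ can be replaced by any number below $28$. To our knowledge
neither of the bases $2$ and $6$ has been improved. The known exact values are $g(2)=3$,
$g(3)=9$ \cite{SS}, and $g(4)=27$, the last due to Finhold, Hemmecke and Kahle (see \cite{FH}).

All logarithms below are natural unless a base is shown. Let
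$$\mu\ :=\ \frac{1}{2\pi}\int_{-2\pi/3}^{2\pi/3}\log\left(2\cos\frac{\theta}{2}\right)d\theta
\ =\ 0.3230659\ldots$$
This is the logarithmic Mahler measure of $1+x+y$, see \cite{Smy}. Our main result is the following.

\begin{theorem}\label{Main}
For all $m\geq 2$ the Graver complexity of $K_{3,m}$ satisfies
$$\exp\left(3\mu m-O\big(\sqrt{m\log m}\,\big)\right)\ \leq\ g(m)\ \leq\
4m^4\left(\frac{676}{243}\right)^m .$$
Moreover, the limit $\gamma:=\lim g(m)^{1/m}$ exists. Thus
$2.6358<e^{3\mu}\leq\gamma\leq\frac{676}{243}<2.7819$.
\end{theorem}

The known values suggest that $g(m)=3^{m-1}$. The upper bound shows that instead $g(m)<3^{m-1}$
for every $m\geq 350$. The lower bound is asymptotic; Section \ref{Example} gives a weaker but
explicit one, with base $2.3247\ldots$, that exceeds the bounds of \cite{FH} for every $m\geq 33$.
The theorem also holds for the Gr\"obner complexity of $K_{3,m}$, which equals $g(m)$ by \cite{HN}.
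We do not determine $\gamma$, and in particular we leave open whether $\gamma=e^{3\mu}$.

The proof translates the problem into one about abelian groups with relations $a+b+c=0$.
Such groups have been studied in connection with Latin trades. For those coming from
triangulations of the sphere, upper bounds on the order are due to Dr\'apal and Kepka \cite{DK}
and McCourt \cite{McC}. Correcting a product of degrees by the probability of obtaining a tree
is a familiar device for planar graphs, see \cite{BS}; our Lemma \ref{Switch} provides such a
correction without planarity. The determinant behind our lower bound is a variant of the binomial
circulant determinant, whose growth was found by Boyd \cite{Boy}. To turn it into a Graver
basis element we make certain minors coprime by a random perturbation. This idea was used for
other vector configurations by Kuhlmann, Oertel and Wengiel \cite{KOW}, building on Nguyen and
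Wood \cite{NW}. The version needed here is elementary and is proved in full.

We close with general complete bipartite graphs. Kudo and Takemura \cite{KT} proved a lower bound
on $g(K_{t,m})$ whose logarithm is about $m\log t$. The true exponent is larger by a factor of
about $t/2$.

\begin{theorem}\label{General}
For all $m\geq t\geq 3$, with absolute implied constants,
$$\tfrac12\, tm\log t-O(tm\log\log t)\ \leq\ \log g(K_{t,m})\ \leq\ \tfrac12\, tm\log t+O(tm)\ .$$
\end{theorem}

\section{Proof}

We rely on the following result of \cite{SS}, in which $\G(A)$ is regarded as a matrix with
one column for each of its elements.

\begin{proposition}\label{Char}
For every integer matrix $A$, the number $g(A)$ is the largest $1$-norm of an element of $\G(\G(A))$.
\end{proposition}

A {\em circuit} of a matrix is a nonzero integer kernel vector with minimal support and coprime
entries. We use three standard facts, see \cite[Chapters 4 and 8]{Stu}. Every integer kernel
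vector $h$ is a sum of Graver basis elements $h'\sqsubseteq h$. It is also a nonnegative rational
combination of circuits that agree with it in sign, using at most as many circuits as there are
columns. For the incidence matrix of a bipartite graph, the Graver basis equals the set of
circuits, and these are the cycles of the graph with alternating entries $\pm1$.

Fix a bipartite graph $G$ containing a cycle. Let $L$ be the integer kernel of its incidence
matrix, $N$ the rank of $L$, and $\C$ the set of circuits. Let $\rho$ be the largest finite order
of a circuit in a group $L/\langle X\rangle$ with $X\subseteq\C$. Let $\Delta$ be the largest
order of $L/\langle X\rangle$ when $X$ consists of $N$ linearly independent circuits.

\begin{lemma}\label{Order}
We have $\rho\leq g(G)\leq (N+1)\,|\C|\,\rho$ and $\rho\leq\Delta$.
\end{lemma}

\begin{proof}
Let the circuit $y$ have order $\rho$ modulo $X$. We may assume $\rho>1$ in proving the two upper
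bounds on $\rho$. There is an integer relation on $X\cup\{y\}$ in which $y$ has coefficient $\rho$.
Write it as a sum of elements of $\G(\C)$ supported on $X\cup\{y\}$. In one of them the coefficient
of $y$ is nonzero, and it is a multiple of $\rho$. So $g(G)\geq\rho$ by Proposition \ref{Char}.

Replacing $X$ by a maximal independent subset keeps the order of $y$ finite and does not decrease it.
Extending this subset to $N$ independent circuits does not change the order. Hence $\rho\leq\Delta$.

If $h$ is a circuit of the matrix $\C$ and $h_x\neq0$, then $|h_x|$ is the order of $x$ modulo
the other members of the support of $h$. So $\|h\|_1\leq(N+1)\rho$. An element of $\G(\C)$ is a
sign-compatible combination of at most $|\C|$ such vectors, and by its minimality all the
coefficients are at most $1$. This gives the upper bound on $g(G)$.
\end{proof}

For the rest of this section $G=K_{3,m}$, and we write $\rho(m)$ and $\Delta(m)$. The lattice $L$
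consists of the $3\times m$ integer matrices with zero row and column sums, and $N=2m-2$.
Number the columns $0,\dots,m-1$. Let $a_u$, $b_u$, $c_u$ be obtained by placing, respectively,
$$(1,-1,0)^T,\qquad (0,1,-1)^T,\qquad (-1,0,1)^T$$
in column $u$ and subtracting the same vector from column $0$. We call these elements
{\em generators} of {\em colors} $a$, $b$, $c$. They present $L$, with the relations
\begin{equation}\label{Pres}
a_u+b_u+c_u=0\quad (0\leq u<m)\,,\qquad\quad b_0=c_0=0\ .
\end{equation}
A {\em triple} is an element $a_u+b_v+c_w$. It is a $6$-cycle, a $4$-cycle or zero according as
$u,v,w$ take three, two or one distinct values. Every circuit is a triple up to sign, so
$|\C|\leq 2m^3$. Since $a_0=b_0=c_0=0$, each generator is a triple, and so is the sum of two generators
of different colors. So is the difference of two generators of the same color, for instance
$a_u-a_v=a_u+b_v+c_v$.

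A {\em system} is a set $X$ of triples, and its {\em group} is $L/\langle X\rangle$.
An unused column only adds a free summand to the group, so $\rho(m)$ is nondecreasing.
Our first tool lets us impose arbitrary linear relations at a small cost in columns.

\begin{lemma}\label{Arith}
Let $y_1,\dots,y_k$ be generators and let $t_1,\dots,t_k$ be integers with $|t_i|\leq T$, where $T\geq2$.
Any system can be enlarged, using $O(k\log T)$ new columns, so that its group is unchanged and
$\sum t_iy_i$ is equal in the group to a generator.
\end{lemma}

\begin{proof}
A new column $u$ adds to $L$ a free summand with basis $a_u,b_u$. Each of the following two steps
expresses this basis by old elements, and so leaves the group unchanged.
If $y$ has color $a$, adding the triples $a_u$ and $y+b_u$ gives $b_u=-y$ and $c_u=y$.
If $y$ has color $a$ and $z$ has color $b$, adding the triples $a_u-y$ and $b_u-z$ gives $c_u=-y-z$.
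The colors may be permuted in both steps. Hence, with a bounded number of columns, we can copy a
generator to any color with either sign, and we can add two generators. Now use the binary
expansions of the $t_i$.
\end{proof}

Adding the resulting generator to the system imposes the relation $\sum t_iy_i=0$.
The next lemma converts a large determinant into an element of large order.

\begin{lemma}\label{Sieve}
Let $\Lambda$ be a $k\times k$ integer matrix with entries of absolute value at most $H$, where $H\geq3$.
There is a $k\times(k+1)$ integer matrix $E$ with entries $O(k\log(kH))$ such that the columns of
$(\Lambda\ \ 0)+E$ generate $\Z^k$, and the determinant of the first $k$ of them has absolute value
at least $|\det\Lambda|$.
\end{lemma}

\begin{proof}
Let $T:=\lceil \kappa k\log(kH)\rceil$, where $\kappa$ is a large absolute constant, and let $W:=2T+1$.
We perturb the rows one at a time, so that after step $i$ the first $i$ rows are independent modulo
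every prime, and so that the absolute value of the determinant never decreases. This suffices.

At step $i$ add to row $i$ a uniformly random $t\in\{-T,\dots,T\}^{k+1}$. The determinant changes
by a linear function of $t$. As $t$ and $-t$ are equally likely, its absolute value does not
decrease with probability at least $1/2$. Call a prime $p$ {\em bad} if the new row lies in the
span of the earlier rows modulo $p$. It remains to show that a bad prime exists with probability
less than $1/2$.

That span has codimension at least $2$. So $p$ is bad with probability at most $(1/p+1/W)^2$, and
with probability at most $1/W$ if $p>W$. Since $\sum_p p^{-2}<0.46$, the primes $p\leq W$
contribute at most $0.46+O((\log W)/W)$.

Now consider the primes $p>W$. Let $\delta$ be a nonzero maximal minor of the first $i-1$ rows, on a
column set $J$, with $\delta=1$ if $i=1$. Take distinct $j,l\notin J$, and let $\delta_j,\delta_l$ be
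the minors of the first $i$ rows on $J\cup\{j\}$ and $J\cup\{l\}$. A bad prime divides both.
The minor $\delta_j$ is an affine function of $t_j$ with slope $\pm\delta$, and likewise for $l$.
Moreover $\delta_l$ does not depend on $t_j$. All minors are at most $K:=(k(H+T))^k$ in absolute
value, so a nonzero one has at most $\log_2K$ prime factors.

The primes $p>W$ dividing $\delta$ therefore contribute at most $(\log_2K)/W$, and the event
$\delta_l=0$ has probability at most $1/W$. Fix all coordinates other than $t_j$ so that $\delta_l\neq0$.
Each prime $p>W$ that divides $\delta_l$ but not $\delta$ divides $\delta_j$ for at most one
value of $t_j$. Altogether, the primes $p>W$ contribute at most
$(1+2\log_2K)/W=O((\log\kappa)/\kappa)$. For large $\kappa$ the total is less than $1/2$.
\end{proof}

We now build a system from the triangular lattice wrapped around a cylinder.

\begin{lemma}\label{Lower}
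We have $\log\rho(m)\geq 3\mu m-O(\sqrt{m\log m})$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Let $k,n\leq 3m$ be positive integers with $3\mid k$.
Give the point $(i,j)\in\Z_k\times\Z$ the color $a$, $b$ or $c$ according as $i+2j$ is $0$, $1$
or $2$ modulo $3$. Every triangle
$$\tau(i,j)\ :=\ \{(i,j),\ (i+1,j),\ (i,j+1)\}$$
has all three colors, and the triangles with $i+2j\equiv0$ partition the points. To each triangle
of this partition with $-1\leq j\leq n$ assign its own column $u\neq0$, and label its points by
$a_u,b_u,c_u$ according to color. This takes $k(n+2)/3$ columns. Write $f(i,j)$ for the label of
$(i,j)$, and take the system of triples
$$f(i,j)+f(i+1,j)+f(i,j+1)\,,\qquad i\in\Z_k\,,\quad 0\leq j<n\ .$$
These include the relations (\ref{Pres}) of the assigned columns with $0\leq j<n$. The relation of a
column with $j=-1$ or $j=n$ can be solved for a label in row $-1$ or $n+1$ that occurs nowhere else.
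So the group is free, and the elements $y_i:=f(i,0)$ form a basis of a direct summand $\Z^k$.

Let $P$ be the matrix whose $i$th column gives $f(i,n)$ in this basis. It is the transpose of
$(-I-S)^n$, where $S$ is a cyclic shift. So its entries are at most $2^n$ in absolute value,
and its eigenvalues are $\nu=(-1-\zeta)^n$ with $\zeta^k=1$. Among the $k+1$ numbers
$2,4,\dots,2k+2$ there is one, say $z$, at distance at least $1$ from every $|\nu|$. Then
$|\nu-z|\geq\max(1,|\nu|)/(z+1)$ for every $\nu$, so $\Lambda:=P-zI$ satisfies
$$\log|\det\Lambda|\ \geq\ n\sum_{\zeta^k=1}\log\max(1,|1+\zeta|)\ -\ k\log(2k+3)\ .$$
The function $\log\max(1,|1+e^{i\theta}|)$ equals the smooth function $\log(2\cos(\theta/2))$ on
$[-2\pi/3,2\pi/3]$ and vanishes on the rest of the circle. Since $3\mid k$, both endpoints are
nodes of the sum. By the error bound for the trapezoidal rule, the sum is $k\mu+O(1/k)$.

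Apply Lemma \ref{Sieve} with $H=2^n+2k+2$. The entries of $E$ are bounded by a polynomial in $m$.
The columns of $(\Lambda\ \ 0)+E$ represent the elements
$$w_i\ :=\ f(i,n)-zy_i+\sum_l E_{l,i}\,y_l\quad(1\leq i\leq k)\,,\qquad\quad
w\ :=\ \sum_l E_{l,k+1}\,y_l\ .$$
By Lemma \ref{Arith} we can make all of them generators, using $O(k^2\log m)$ further columns.
Add $w_1,\dots,w_k$ to the system. The summand $\Z^k$ becomes a finite group of order at least
$|\det\Lambda|$, and this group is generated by $w$. So $\rho(m)\geq|\det\Lambda|$, provided that at most
$m$ columns have been used.

Take $k$ of order $(m/\log m)^{1/4}$ and $n$ as large as this proviso allows.
Then $kn\geq 3m-O(k^2\log m)$, and
$$\log\rho(m)\ \geq\ \mu kn-O(n/k+k\log k)\ \geq\ 3\mu m-O(k^2\log m+m/k^2)\ ,$$
which is the required bound.
\end{proof}

The upper bound rests on the following switching argument.

\begin{lemma}\label{Switch}
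Let a loopless multigraph have a set $R$ of root vertices, and let its edges be partitioned into
nonempty matchings of sizes $d_1,d_2,\dots$ For a vertex $v$ put $p_v:=\prod 1/d_i$, the product
being over the matchings that cover $v$. Delete one edge from each matching, uniformly and
independently. Then the probability that every vertex is still connected to $R$ is at most
$\prod_{v\notin R}(1-p_v)$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices outside $R$, the case of none being trivial.
Fix $v\notin R$. Let $\Omega$ be the set of choices of deleted edges for which every vertex is
connected to $R\cup\{v\}$. Let $\Omega'\subseteq\Omega$ consist of those for which $v$ is not connected
to $R$. The event in question is $\Omega\setminus\Omega'$, so it suffices to prove
$|\Omega'|\geq p_v|\Omega|$.

Start with a choice in $\Omega$. As long as there is a path from $v$ to $R$, delete its first edge
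$e=vw$, and restore the edge that was previously deleted from the matching containing $e$.
The vertex $w$ is still connected to $R$ by the rest of the path. So both ends of $e$ are
connected to $R\cup\{v\}$ without $e$, and the new choice is again in $\Omega$.
The restored edge does not contain $v$, since it lies in a matching with $e$.
So the degree of $v$ drops, and the process ends with a choice in $\Omega'$.

This defines a map $\Omega\to\Omega'$ that alters only the matchings covering $v$.
Each element of $\Omega'$ therefore has at most $1/p_v$ preimages.
\end{proof}

\begin{lemma}\label{Upper}
We have $\Delta(m)\leq(676/243)^m$.
\end{lemma}

\begin{proof}
Let $Q$ be the group of a system of $2m-2$ independent triples. Call $b_0$ and $c_0$ the {\em roots}.
By (\ref{Pres}), the group $Q$ is presented by $3m-2$ relations of the form $a+b+c=0$ on
$3m-2$ non-root generators, the roots being set to zero.

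If two relations read $a+b+c=0$ and $a+b+c'=0$, identify $c$ with $c'$ and drop one of the two relations.
The merged generator is a root if $c$ or $c'$ was. Do the same for two relations that differ
only in color $b$. These steps preserve $Q$, and keep the number of relations equal to the number
of non-root generators. Since $Q$ is finite, no two of the retained relations ever coincide.
We end with sets $V_a,V_b,V_c$ of generators, each of size at most $m$, and with $|V_a|+r$ relations,
where $r:=|V_b|+|V_c|-2$. If $M$ is the square matrix of the relations, with one column for each
non-root generator, then $|Q|=|\det M|$.

Form a bipartite multigraph on $V_b\cup V_c$ with an edge $bc$ for each relation $a+b+c=0$.
By the reduction above, the relations containing a given $a\in V_a$ form a matching, of size
$d_a\geq 1$ say. The column of $a$ in $M$ is a sum of $d_a$ unit vectors. Expanding $\det M$ linearly in
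all these columns gives one term for each way of deleting an edge from every matching.
Up to sign, the term is the determinant of the incidence matrix of the remaining edges, with the two
roots omitted. It is $0$ or $\pm1$ by total unimodularity. It is $0$ if some component
contains no root, because the columns of that component are then dependent.
Lemma \ref{Switch} now gives
\begin{equation}\label{Product}
|Q|\ \leq\ \prod_{a\in V_a}d_a\ \prod_{v}(1-p_v)\ ,
\end{equation}
where $v$ runs over the $r$ non-root vertices. In particular every $p_v$ is less than $1$.

It remains to maximize the right side. The function $\log(1-e^{-\sigma})$ is negative and concave for
$\sigma>0$. Its tangent at $\sigma=\log27$ is $(\sigma-\lambda)/26$, where
$$\lambda\ :=\ \log27+26\log(27/26)\ =\ 4.277\ldots$$
It is therefore at most $(\min(\sigma,\lambda)-\lambda)/26$. Summing over the matchings $a$ that cover $v$,
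we obtain
$$\log(1-p_v)\ \leq\ \frac1{26}\Big(\sum_{a}\min(\log d_a,\lambda)\ -\ \lambda\Big)\ .$$
The matching $a$ covers $2d_a$ vertices, so (\ref{Product}) yields
$$\log|Q|\ \leq\ \sum_{a\in V_a}\psi(d_a)-\frac{\lambda r}{26}\,,\qquad\quad
\psi(d)\ :=\ \log d+\frac{d}{13}\min(\log d,\lambda)\ .$$
We claim that $\psi(d)\leq\psi(3)+(d-3)/2$ for every positive integer $d$. For $d\leq4$ this follows from
$$\psi(1)=0\,,\quad \psi(2)=0.799\ldots\,,\quad \psi(3)=1.352\ldots\,,\quad \psi(4)=1.812\ldots$$
On $[4,e^\lambda]$ the derivative $1/d+(1+\log d)/13$ is largest at an endpoint, and so is less than $0.44$.
Beyond $e^\lambda$ the derivative is $1/d+\lambda/13<0.35$. This proves the claim.

Since $\sum d_a=|V_a|+r$, we get
$$\log|Q|\ \leq\ \big(\psi(3)-1\big)\,|V_a|+\Big(\frac12-\frac{\lambda}{26}\Big)\,r\ .$$
Both coefficients are positive, $|V_a|\leq m$, and $r\leq2m$. Hence
$$\log|Q|\ \leq\ m\Big(\psi(3)-\frac{\lambda}{13}\Big)
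\ =\ m\log\Big(3\cdot\frac{26^2}{27^2}\Big)\ =\ m\log\frac{676}{243}\ .\qedhere$$
\end{proof}

The theorem follows by combining these lemmas with a chaining argument.

\begin{proof}[Proof of Theorem \ref{Main}]
Lemma \ref{Order} gives $\rho(m)\leq g(m)\leq4m^4\rho(m)\leq4m^4\Delta(m)$. So the two bounds follow from
Lemmas \ref{Lower} and \ref{Upper}. It remains to show that $\rho(m)^{1/m}$ converges.

Fix a large $m$ and put $q:=\rho(m)\leq3^m$. As in the proof of Lemma \ref{Order}, there are independent
triples $x_i$ and a triple $y$ of order $q$ modulo them. Write $qy=\sum h_ix_i$. By the minimality of $q$,
for each prime $p\mid q$ we can pick an index $i$ with $p\nmid h_i$. Let $I$ be the set of picked indices.
The number of primes dividing $q$ is $O(m/\log m)$, and hence so is $|I|$.

Let $T:=\lceil\log m\rceil$. Choose $t_i\in\{1,\dots,T\}$ uniformly and independently for $i\in I$,
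put $t_i:=0$ for $i\notin I$, and let $h:=\sum h_it_i$. A prime power $p^e$ dividing $q$ divides $h$
with probability at most $p^{-e}+1/T$. So the expectation of $\log\gcd(q,h)$ is at most
$$\sum_{p\mid q}\frac{\log p}{p-1}+\frac{\log q}{T}\ =\ O\Big(\frac{m}{\log m}\Big)\ .$$
Fix the $t_i$ so that the reduced denominator $q'$ of $\beta:=h/q$ is at least $q\,e^{-O(m/\log m)}$.

For any $K\geq1$, take $K$ disjoint copies of the columns $1,\dots,m-1$, all sharing column $0$.
Let $x_i^j$ and $y^j$ be the copies of $x_i$ and $y$ for $1\leq j\leq K$, and let $y^0$ be a generator
in one more column. Impose the relations $x_i^j=t_iy^{j-1}$. For $i\notin I$ these are triples, and for
$i\in I$ each costs $O(\log T)$ columns by Lemma \ref{Arith}. In total we use at most $Km'$ columns,
where $m'=m+o(m)$ does not depend on $K$.

In the resulting group $qy^j=hy^{j-1}$. Since $y^0$ and the $x_i^j$ are independent, the group has a
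homomorphism to $\Q$ with $x_i^j\mapsto t_i\beta^{j-1}$ and $y^j\mapsto\beta^j$.
Now add $y^0$ to the system. Then $y^K$ has finite order, and the induced homomorphism to $\Q/\Z$
shows that this order is at least $(q')^K$. So $\rho(Km')\geq(q')^K$ for all $K$. As $\rho$ is nondecreasing,
$$\liminf_{n\to\infty}\frac{\log\rho(n)}{n}\ \geq\ \frac{\log q'}{m'}\ =\ \frac{\log\rho(m)}{m}-o(1)\ .$$
Letting $m\to\infty$ shows that the lower and upper limits agree.
\end{proof}

\section{Extension}

For $K_{t,m}$ we replace the cylinder by the anti-Hadamard matrices of Alon and V\~u
\cite[Theorem 2.1.1]{AV}.

\begin{proposition}\label{AlonVu}
For every $s$ there is an invertible $s\times s$ matrix with entries in $\{0,1\}$ whose inverse has an
entry of absolute value at least $s^{s/2}\,2^{-O(s)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{General}]
Direct all edges of $K_{t,m}$ from one side to the other. Then $L$ is the lattice of integer
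circulations, and the circuits are the oriented cycles.

Restriction to the edges outside a spanning tree identifies $L$ with $\Z^N$, where $N=(t-1)(m-1)$.
A cycle has at most $2t$ edges, so Hadamard's inequality gives $\Delta\leq(2t)^{N/2}$.
Also $|\C|\leq(tm)^{t+1}$. The upper bound follows from Lemma \ref{Order}.

For the lower bound we may assume that $t$ is large. Put $s:=\lfloor t/\log t\rfloor$ and reserve $s+1$
vertices on each side. The other vertices span a graph $K_{t',m'}$ with edge set $F$, where
$t'=t-s-1$ and $m'=m-s-1$.

Every nonzero vector in $\{0,\pm1\}^F$ supported on a matching of at most $s+1$ edges is the restriction
of a circuit. Indeed, arrange these edges cyclically and traverse each in the direction given by its sign.
Join the end of the $i$th edge to the start of the next by a path of length $2$ or $3$, through one or
both of the $i$th reserved vertices of the two sides. In particular the restriction map $L\to\Z^F$ is
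onto. Its kernel is generated by the cycles that avoid $F$. After factoring these out we may work in
$\Z^F$, and use any such signed matching as a circuit.

Index the two sides of $K_{t',m'}$ by $\{1,\dots,t'\}$ and $\Z_{m'}$. List the edges $(i,i+d)$ in order of
$d=0,\dots,m'-1$, and for each $d$ in order of $i$. Any $t'-1$ consecutive edges in this list form a matching,
and $t'-1\geq2s$. Let $x_0$ be the unit vector of the first edge. Cut the rest of the list into
$K:=\lfloor(t'm'-1)/s\rfloor$ consecutive blocks of length $s$, ignoring any remainder. Let
$y^j_1,\dots,y^j_s$ be the unit vectors of block $j$.

Let $M$ be the matrix of Proposition \ref{AlonVu} and let $\beta=(M^{-1})_{p,q}$ be its large inverse entry.
Put $x_j:=y^j_p$. For $1\leq j\leq K$ impose the relations
$$\sum_l M_{q,l}\,y^j_l\ =\ x_{j-1}\,,\qquad\quad \sum_l M_{i,l}\,y^j_l\ =\ 0\quad(i\neq q)\ .$$
Each is a signed matching of at most $s+1$ edges. Over $\Q$ they leave $x_0$ free and force
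$x_j=\beta x_{j-1}$. So the quotient has a homomorphism to $\Q$ with $x_K\mapsto1$ and
$x_0\mapsto\beta^{-K}$. Now impose $x_K=0$ as well. Then $x_0$ has finite order. Passing to $\Q/\Z$ shows
that this order is at least the denominator of $\beta^{-K}$, and hence at least $|\beta|^K$. By Lemma \ref{Order},
$$\log g(K_{t,m})\ \geq\ K\log|\beta|\ \geq\ Ks\left(\tfrac12\log s-O(1)\right)\ .$$
Since $Ks=tm\,(1-O(1/\log t))$ and $\log s=\log t-O(\log\log t)$, the lower bound follows.
\end{proof}

\section{Example}\label{Example}

We end with an explicit system for $K_{3,m}$, $m\geq3$, which comes from a very thin cylinder and needs
no perturbation. Rename the generators as
$$f_{3u}:=a_u\,,\qquad f_{3u+4}:=b_u\,,\qquad f_{3u+5}:=c_u\qquad(0\leq u<m)\ ,$$
so that $f_4=f_5=0$ and the color of $f_j$ is determined by $j$ modulo $3$. Take the triples
$$f_6\,,\qquad f_7\,,\qquad f_j+f_{j+4}+f_{j+5}\quad(3\leq j\leq3m-6)\ .$$
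In the group of this system $f_3$ generates a summand $\Z$, and $f_j=(-1)^{j+1}P_jf_3$ for $3\leq j\leq 3m-1$. Here
$$P_3=1\,,\qquad P_4=P_5=P_6=P_7=0\,,\qquad P_j=P_{j-1}+P_{j-5}\ .$$
Adding the triple $f_{3m-1}$ makes $f_3$ an element of order $P_{3m-1}$.
Let $\theta=1.3247\ldots$ be the real root of $\theta^5=\theta^4+1$. Since $P_8=\cdots=P_{12}=1$, induction gives
$P_j\geq\theta^{j-12}$ for $j\geq8$. By Lemma \ref{Order},
$$g(m)\ \geq\ \theta^{3m-13}\,,\qquad\quad\theta^3=2.3247\ldots\,,$$
and this exceeds $28\cdot2^{m-3}$ for every $m\geq33$.

\end{document}
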